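# Bubble towers for the Brezis–Nirenberg problem: a short proof in H²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iacopetti and Vaira proved that on symmetric domains in dimension $N\ge7$ the Brezis–Nirenberg problem has a solution shaped like a tower of two bubbles of opposite signs. We give a short proof, which works unchanged for any number of bubbles. The remainder is measured in $H^2$ instead of $H^1$. By Rellich's inequality, the single bound $\|\Delta\phi\|_{L^2}=o(\sqrt\varepsilon)$ makes it negligible at all scales of the tower at once. One application of Schauder's theorem then produces both the remainder and the scales.

## 1. Introduction

Let $N\ge7$, $m=\frac{N-2}{2}$, $p=\frac{N+2}{N-2}$ and $f(s)=|s|^{p-1}s$. Thus $m>2$, $1<p<2$ and $mp=m+2$. We study
$$-\Delta u=f(u)+\varepsilon u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{BN}$$
Here $\Omega\subset\mathbb R^N$ is a smooth bounded domain containing $0$. We assume that it is invariant under a group $\Gamma\subset O(N)$ that fixes no nonzero vector, for example $\Gamma=\{\pm\mathrm{Id}\}$.

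The bubbles, which solve $-\Delta u=u^p$ in $\mathbb R^N$, are
$$U(y)=\alpha(1+|y|^2)^{-m},\qquad U_\delta(x)=\delta^{-m}U(x/\delta),\qquad \alpha=[N(N-2)]^{m/2}.$$
Let $H$ be the harmonic function in $\Omega$ with boundary values $|x|^{2-N}$, and put
$$\tau=H(0)>0,\qquad \beta=m\alpha\int_{\mathbb R^N}U^p,\qquad \kappa=\frac1\beta\int_{\mathbb R^N}U^2,\qquad \gamma_j=\frac{N-2}{2(N-4)}\Big(\frac{N-2}{N-6}\Big)^{j-1}-\frac12 .$$

**Theorem.** *Let $k\ge1$. For every sufficiently small $\varepsilon>0$, problem (BN) has a $\Gamma$-invariant solution*
$$u_\varepsilon=\sum_{j=1}^k(-1)^{j-1}U_{\delta_j}+\Phi_\varepsilon,\qquad \delta_j=d_{j,\varepsilon}\,\varepsilon^{\gamma_j},\qquad \|\Phi_\varepsilon\|_{H^2(\Omega)}=o(\sqrt\varepsilon).$$
*As $\varepsilon\to0$ we have $d_{j,\varepsilon}\to\bar d_j>0$, where $\bar d_1^{\,N-4}=\kappa/\tau$ and $\bar d_j^{\,m-2}=\kappa\,\bar d_{j-1}^{\,m}$ for $j\ge2$. The same expansion holds with the bubbles replaced by their projections onto $H^1_0(\Omega)$, and the remainder then lies in $H^2\cap H^1_0(\Omega)$.*

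Note that $\gamma_1=\frac1{N-4}$ and $\gamma_2=\frac{3N-10}{(N-4)(N-6)}$. Taking $k=2$ and the group generated by the coordinate reflections gives the main theorem of Iacopetti and Vaira [IV, Theorem 1.1].

### Previous results

Iacopetti [I] showed that the least-energy radial nodal solutions in a ball are towers of two bubbles. Beyond the radial case, two constructions are known.

* **Splitting the remainder.** Iacopetti and Vaira [IV] use a Lyapunov–Schmidt reduction in $H^1_0$ with one remainder for each bubble. They need two successive contractions, an $L^\infty$ blow-up analysis of the first remainder, and an energy expansion that tracks which errors depend on which scale. Morabito, Pistoia and Vaira [MPV] extended this method to $k$ bubbles for a Yamabe-type equation. Esposito, Ghoussoub, Pistoia and Vaira [EGPV] extended it to $k$ bubbles for equations with a Hardy potential, including (BN) on suitably symmetric domains.
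* **Sharp pointwise estimates.** Premoselli [P] constructs towers of $k$ bubbles without symmetry, at a nondegenerate critical point of the Robin function. His proof rests on sharp pointwise bounds for the linearized equation, obtained by an iterative bubble-tree analysis.

Both methods address the same obstacle. The equation that determines $\delta_j$ has size $\varepsilon\delta_j^2$. The usual bound $\|\phi\|_{H^1}^2$ for the quadratic contribution of a remainder $\phi$ is the same at every scale, and in general it is too large for the inner bubbles.

### What is new

The contribution of this paper is the proof. Since $U_\delta^{p-1}\le C\delta^2|x|^{-4}$, Rellich's inequality gives
$$\int_\Omega U_{\delta_j}^{p-1}\phi^2\le C\delta_j^2\,\|\Delta\phi\|_{L^2}^2 .$$
The factor $\delta_j^2$ is exactly the one needed. It therefore suffices to have $\|\Delta\phi\|_{L^2}=o(\sqrt\varepsilon)$, and a crude estimate of the error provides this. The nonlinearity is also compact from $H^2$ to $L^2$, so Schauder's theorem applies.

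The proof uses no splitting of the remainder, no pointwise bound on it, no differentiation with respect to the parameters, and no energy functional. It does use the symmetry, so it does not recover the nonsymmetric result of [P].

The projected-bubble ansatz and the compactness argument for the linearized operator are classical; see [R, MP]. Control of remainders in $\dot H^2$ is used for the critical heat equation by Collot, Merle and Raphaël [CMR] and, for several bubbles, by Kim and Merle [KM1, KM2]. To my knowledge it has not been used to construct towers for (BN).

### Tools

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$. Let $G=(-\Delta)^{-1}:L^2(\Omega)\to H^2\cap H^1_0(\Omega)$. Since $2p<\frac{2N}{N-4}$, the operator $G:L^2\to L^{2p}$ is compact.

Besides textbook elliptic theory and functional analysis, the proof uses two classical facts.

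* **Rellich's inequality** [Re]. For $N\ge5$ and $\phi\in H^2(\mathbb R^N)$, one has $\int|x|^{-4}\phi^2\le C\int|\Delta\phi|^2$. Applied to an $H^2$ extension of $Gg$, it gives
$$\big\||x|^{-2}Gg\big\|\le C\|g\|. \tag{1}$$
* **Nondegeneracy of the bubble** [R, BE]. The solutions of $-\Delta\psi=pU^{p-1}\psi$ in $D^{1,2}(\mathbb R^N)$ are the functions $aZ+b\cdot\nabla U$ with $a\in\mathbb R$ and $b\in\mathbb R^N$, where
$$Z=\partial_\delta U_\delta\big|_{\delta=1}=m\,\frac{|y|^2-1}{|y|^2+1}\,U .$$

Differentiating $\int U_\delta^2=\delta^2\int U^2$ and $\int U_\delta^p=\delta^m\int U^p$ at $\delta=1$ gives
$$\int_{\mathbb R^N}UZ=\beta\kappa,\qquad \alpha\int_{\mathbb R^N}pU^{p-1}Z=\beta. \tag{2}$$

## 2. Setup

### The scales

For $t\in Q=[\kappa/2,2\kappa]^k$, define $\delta_0,\dots,\delta_k>0$ by
$$\delta_0^{-m}=\tau\delta_1^m,\qquad (\delta_j/\delta_{j-1})^m=t_j\,\varepsilon\delta_j^2\quad(1\le j\le k). \tag{3}$$
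The extra scale $\delta_0$ lets us treat the boundary correction as one more bubble.

The relations (3) give $\tau\delta_1^{N-4}=t_1\varepsilon$ and $\delta_j^{m-2}=t_j\varepsilon\delta_{j-1}^m$ for $j\ge2$. Hence $\delta_j=d_j(t)\varepsilon^{\gamma_j}$ for $j\ge1$, where $d_j$ is positive and continuous on $Q$ and $d_j(\kappa,\dots,\kappa)=\bar d_j$. As $\varepsilon\to0$,
$$\delta_0\to\infty,\qquad \delta_j/\delta_{j-1}\to0,\qquad \delta_1^m=o(\sqrt\varepsilon).$$

All constants and limits below are uniform in $t\in Q$. In particular, dominated convergence is applied along arbitrary sequences $\varepsilon_n\to0$, $t^{(n)}\in Q$. The index $j$ runs over $1,\dots,k$, and unless stated otherwise $i$ and $l$ run over $0,\dots,k$.

### The ansatz

Put $U_i=U_{\delta_i}$, $\sigma_j=(-1)^{j-1}$, $v_j=\sigma_jU_j$ and $Z_j=\delta_j^{-m}Z(\cdot/\delta_j)$. Define the $\Gamma$-invariant functions
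$$V=G\Big(\sum_{j}f(v_j)\Big)=v_0+v_1+\dots+v_k,\qquad z_j=G\big(pU_j^{p-1}Z_j\big).$$
Here $v_0$ is the harmonic function with boundary values $-\sum_jv_j$.

On $\partial\Omega$, the function $\delta_1^{-m}v_0$ converges smoothly to $-\alpha|x|^{2-N}$. Therefore
$$\delta_0^mv_0\to-\alpha H/\tau\quad\text{in }C^2(\overline\Omega). \tag{4}$$
Also $\delta_0^mU_0\to\alpha$ uniformly in $\Omega$, so $|v_0|\le CU_0$. The maximum principle gives $0\le G(U_j^p)\le U_j$, and $z_j-Z_j$ is harmonic. Thus, in $\Omega$,
$$|v_i|\le CU_i,\qquad |V|\le\sum_jU_j,\qquad |z_j|\le CU_j,\qquad |z_j-Z_j|\le C\delta_j^m. \tag{5}$$

On $\Omega_j=\Omega/\delta_j$, set $\hat z_j(y)=\delta_j^mz_j(\delta_jy)$ and $w_j(y)=\delta_{j-1}^mv_{j-1}(\delta_jy)$. By (4), (5) and the formula for $U$,
$$|\hat z_j|\le CU,\qquad |w_j|\le C,\qquad \hat z_j\to Z\ \text{ and }\ w_j\to-\sigma_j\alpha\ \text{ pointwise}. \tag{6}$$

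### Interaction of two bubbles

Let $i<l$. We have $U_i\le\alpha\delta_i^{-m}$, $U_l\le\alpha\delta_l^m|x|^{2-N}$ and, by (3), $(\delta_l/\delta_i)^m\le C\varepsilon\delta_l^2$. Hence
$$\int_\Omega(U_iU_l)^p\le C\delta_i^{-m-2}\int_{\mathbb R^N}U_l^p\le C\delta_i^{-2}(\delta_l/\delta_i)^m\le C\varepsilon(\delta_l/\delta_i)^2=o(\varepsilon), \tag{7}$$
$$\int_\Omega|x|^4(U_iU_l)^p\le C\delta_l^{m+2}\int_{\mathbb R^N}|x|^{2-N}U_i^p\le C\delta_l^2(\delta_l/\delta_i)^m\le C\varepsilon\delta_l^4. \tag{8}$$
Moreover $U_iU_l\le C(\delta_l/\delta_i)^m|x|^{2-N}$. By (3), it follows that for all $i\ne j$,
$$U_iU_j\le C\varepsilon\delta_j^2|x|^{2-N},\quad\text{with $o(1)$ in place of $C$ if } i\ne j-1. \tag{9}$$

### Elementary inequalities

Let
$$I(a,b)=\min\{|a|^{p-1}|b|,\ |a||b|^{p-1}\}\le|ab|^{p/2}.$$
This function is symmetric. As a function of $|b|$ it is nondecreasing, concave and zero at zero, so it is subadditive in each variable. For real numbers,
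$$\Big|f\Big(\sum_i a_i\Big)-\sum_i f(a_i)\Big|\le C\sum_{i<l}I(a_i,a_l), \tag{10}$$
$$|a|\,|f'(a+b)-f'(a)|\le p\,I(a,b),\qquad |f(a+b)-f(a)-f'(a)b|\le|b|^p. \tag{11}$$

For two terms $a,b$ with $|b|\le|a|$, we have $I(a,b)=|a|^{p-1}|b|$, and (10) follows from the mean value theorem. Induction and subadditivity give the general case. By homogeneity, the first part of (11) reduces to $\big||1+b|^{p-1}-1\big|\le\min\{|b|,|b|^{p-1}\}$, which holds because $0<p-1<1$. The second part follows by integrating in $b$.

## 3. Three lemmas

Write $S(u)=\Delta u+f(u)+\varepsilon u$. We will solve $S(V+Gg)=0$ for $t\in Q$ and $g\in L^2(\Omega)$.

**Lemma 1 (the error).** *We have $\|S(V)\|=o(\sqrt\varepsilon)$ and*
$$\langle S(V),z_j\rangle=\sigma_j\beta\,\varepsilon\delta_j^2\,\big(\kappa-t_j+o(1)\big).$$

*Proof.* Write
$$S(V)=D+f(v_0)+\varepsilon V,\qquad D=f\Big(\sum_iv_i\Big)-\sum_if(v_i).$$
By (10) and (7), $\|D\|=o(\sqrt\varepsilon)$. Also $\|f(v_0)\|\le C\delta_1^{mp}$ and $\|\varepsilon V\|\le C\varepsilon\delta_1$. This proves the first claim.

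For the second claim, let $D_j=f(v_j+v_{j-1})-f(v_j)-f(v_{j-1})$. Apply (10), counting $v_j+v_{j-1}$ as a single term. This gives
$$|D-D_j|\le C\sum_{i\notin\{j-1,j\}}U_i\sum_lU_l^{p-1}.$$
Since $v_0\to0$ uniformly, we also have
$$|f(v_0)+\varepsilon(V-v_j)|\le o(1)\sum_{i\ne j}U_i .$$
The integrals $\int_{\mathbb R^N}U_l^{p-1}|x|^{2-N}$ and $\int_\Omega|x|^{2-N}$ are finite and independent of the scales. So (5) and (9) give
$$\langle S(V),z_j\rangle=\varepsilon\langle v_j,z_j\rangle+\langle D_j,z_j\rangle+o(\varepsilon\delta_j^2).$$

Put $x=\delta_jy$ and $s=(\delta_j/\delta_{j-1})^m=t_j\varepsilon\delta_j^2$. By (6), dominated convergence and (2),
$$\frac{\langle v_j,z_j\rangle}{\delta_j^2}=\sigma_j\int_{\Omega_j}U\hat z_j\longrightarrow\sigma_j\beta\kappa,$$
$$\frac{\langle D_j,z_j\rangle}{s}=\int_{\Omega_j}\frac{f(\sigma_jU+sw_j)-f(\sigma_jU)-f(sw_j)}{s}\,\hat z_j\longrightarrow-\sigma_j\alpha\int_{\mathbb R^N}pU^{p-1}Z=-\sigma_j\beta .$$
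The first integrand is dominated by $CU^2$. By (10), the second is dominated by $CU^p$. ∎

**Lemma 2 (the remainder at scale $\delta_j$).** *For every $g\in L^2(\Omega)$,*
$$\big|\langle S(V+Gg)-S(V),z_j\rangle\big|\le C\delta_j^2\big(\|g\|^2+\sqrt\varepsilon\,\|g\|\big).$$

*Proof.* Let $\phi=Gg$. Since $G$ is self-adjoint,
$$\langle g,z_j\rangle=\langle\phi,\,pU_j^{p-1}Z_j\rangle. \tag{12}$$
As $f'(v_j)=pU_j^{p-1}$, the quantity to be estimated equals
$$\int_\Omega\Big(\big[f(V+\phi)-f(V)-f'(v_j)\phi\big]z_j+pU_j^{p-1}(z_j-Z_j)\phi+\varepsilon z_j\phi\Big).$$
For $0\le\theta\le1$, (11) and the subadditivity of $I$ give
$$U_j\,|f'(V+\theta\phi)-f'(v_j)|\le p\,I(v_j,\phi)+p\sum_{i\ne j}I(v_j,v_i)\le CU_j^{p-1}|\phi|+C\sum_{i\ne j}(U_iU_j)^{p/2}.$$
By the mean value theorem and (5), the integrand is therefore bounded in absolute value by $C\big(U_j^{p-1}\phi^2+W|\phi|\big)$, where
$$W=\sum_{i\ne j}(U_iU_j)^{p/2}+\delta_j^mU_j^{p-1}+\varepsilon U_j .$$

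We claim that $\big\||x|^2W\big\|\le C\sqrt\varepsilon\,\delta_j^2$. For the sum this follows from (8). For the other two terms, use $\delta_j^m\le C\sqrt\varepsilon$ and
$$U_j^{p-1}\le C\delta_j^2|x|^{-4},\qquad U_j\le C\delta_j^2|x|^{-m-2},$$
where the last bound holds because $m>2$. The claim follows, since $|x|^{-2}$ and $|x|^{-m}$ belong to $L^2(\Omega)$.

Now (1) and the Cauchy–Schwarz inequality give
$$\int_\Omega U_j^{p-1}\phi^2\le C\delta_j^2\|g\|^2,\qquad \int_\Omega W|\phi|\le\big\||x|^2W\big\|\,\big\||x|^{-2}\phi\big\|\le C\sqrt\varepsilon\,\delta_j^2\|g\|.\qquad∎$$

Let $X$ be the space of $\Gamma$-invariant functions in $L^2(\Omega)$. Put $e_j=z_j/\delta_j$, so that $\|e_j\|\le C$. Define $A:X\to X$ by
$$Ag=g-f'(V)Gg+\sum_j\langle g,e_j\rangle e_j .$$

**Lemma 3 (the linear problem).** *For small $\varepsilon$, the operator $A$ is invertible and $\|A^{-1}\|\le C$.*

*Proof.* Since $A-\mathrm{Id}$ is compact, it suffices to prove $\|g\|\le C\|Ag\|$. If this fails, there are $\varepsilon_n\to0$, $t^{(n)}\in Q$ and $g_n\in X$ with $\|g_n\|=1$ and $\|Ag_n\|\to0$. Put $\phi_n=Gg_n$. We show that, along a subsequence, for each $j$,
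$$\langle g_n,e_j\rangle\to0,\qquad \|U_j^{p-1}\phi_n\|\to0. \tag{13}$$
Since $0\le f'(V)\le p\sum_jU_j^{p-1}$, the definition of $A$ then forces $\|g_n\|\to0$, a contradiction.

*Rescaling.* Fix $j$ and extend functions on $\Omega$ by zero. The map $Th(y)=\delta_j^{N/2}h(\delta_jy)$ is an isometry of $L^2(\mathbb R^N)$. Let $\psi_n=\delta_j^{-2}T\phi_n$. Then $-\Delta\psi_n=Tg_n$ in $\Omega_j$, and $|y|^{-2}\psi_n$ is bounded in $L^2(\mathbb R^N)$ by (1).

By interior $H^2$ estimates, a subsequence of $\psi_n$ converges in $L^2_{\rm loc}$ and almost everywhere. The limit $\psi$ is $\Gamma$-invariant, and $|y|^{-2}\psi\in L^2$. The following limits hold in $L^2(\mathbb R^N)$.

* $Tg_n\rightharpoonup-\Delta\psi$.
* $U^{p-1}\psi_n\to U^{p-1}\psi$ strongly, because $|y|^2U^{p-1}\to0$ at infinity.
* $Te_j=\hat z_j\to Z$ strongly, by (6).
* $Te_i\rightharpoonup0$ for $i\ge1$, $i\ne j$. Indeed, these functions are bounded in $L^2$ and, by (5), tend to $0$ at every $y\ne0$.
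* $T(f'(V)\phi_n)=f'\big(\delta_j^mV(\delta_j\,\cdot)\big)\psi_n\rightharpoonup pU^{p-1}\psi$. Indeed, these functions are bounded in $L^2$ because $f'(V)\le C|x|^{-2}$, and $\delta_j^mV(\delta_jy)\to\sigma_jU(y)$ at every $y\ne0$.

*The limit equation.* After rescaling, (12) reads $\langle g_n,e_j\rangle=\int(Tg_n)\hat z_j=\int pU^{p-1}Z\psi_n$. Hence $\langle g_n,e_j\rangle$ converges to
$$c=\int_{\mathbb R^N}(-\Delta\psi)Z=\int_{\mathbb R^N}pU^{p-1}Z\psi. \tag{14}$$
Passing to the weak limit in $TAg_n\to0$ gives
$$-\Delta\psi-pU^{p-1}\psi+cZ=0 .$$
Multiply by $Z$ and integrate. By (14), $c\int Z^2=0$, so $c=0$.

*The limit is zero.* Since $|y|^2U^{p-1}\in L^N$, Hölder's inequality gives $U^{p-1}\psi\in L^{2N/(N+2)}$. So there is $\tilde\psi\in D^{1,2}(\mathbb R^N)$ with $-\Delta\tilde\psi=pU^{p-1}\psi$. The function $\psi-\tilde\psi$ is harmonic. The mean of its absolute value over $B_R$ is $O(R^{2-N/2})$ as $R\to\infty$, so it vanishes.

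Thus $\psi\in D^{1,2}$, and nondegeneracy gives $\psi=aZ+b\cdot\nabla U$. Since $\psi$ is invariant, $\Gamma$ fixes $b$, so $b=0$. Then (14) with $c=0$ gives $a=0$. Hence $\|U_j^{p-1}\phi_n\|=\|U^{p-1}\psi_n\|_{L^2(\mathbb R^N)}\to0$, which proves (13). ∎

## 4. Proof of the Theorem

By Lemma 1 we can choose $\rho=\rho(\varepsilon)>0$ such that
$$\sup_{t\in Q}\|S(V)\|=o(\rho),\qquad \rho=o(\sqrt\varepsilon).$$
Let $B=\{g\in X:\|g\|\le\rho\}$. For $(t,g)\in Q\times B$, put $\phi=Gg$ and
$$R=S(V)+\varepsilon\phi+\big[f(V+\phi)-f(V)-f'(V)\phi\big]\in X.$$
Then
$$S(V+\phi)=R-Ag+\sum_j\langle g,e_j\rangle e_j. \tag{15}$$
Define $F(t,g)=(t',g')$ by
$$t_j'=t_j+\frac{\langle S(V+\phi),z_j\rangle}{\sigma_j\beta\,\varepsilon\delta_j^2},\qquad g'=A^{-1}R .$$

Lemmas 1 and 2 give, uniformly on $Q\times B$,
$$t_j'=\kappa+o(1). \tag{16}$$
Lemma 3, (11) and the bound $\|\phi\|_{L^{2p}}\le C\rho$ give
$$\|g'\|\le C\big(\|S(V)\|+\varepsilon\rho+\rho^p\big)=o(\rho).$$
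So for small $\varepsilon$, the map $F$ sends the closed convex set $Q\times B$ into itself.

Fix such an $\varepsilon$. The functions $V$, $\Delta V$ and $z_j$ depend continuously on $t$ in $C(\overline\Omega)$. Hence $A$ and $A^{-1}$ depend continuously on $t$ in operator norm. Moreover $R\in L^2$ is a continuous function of $(t,\phi)\in Q\times L^{2p}$, and $G:L^2\to L^{2p}$ is compact. Therefore $F$ is continuous and has relatively compact image. By Schauder's theorem it has a fixed point $(t,g)$.

Let $u_\varepsilon=V+Gg$. Since $g'=g$, identity (15) shows that $S(u_\varepsilon)$ lies in the span of $z_1,\dots,z_k$. Since $t'=t$, it is also orthogonal to every $z_j$. Hence $S(u_\varepsilon)=0$. So $u_\varepsilon\in H^2\cap H^1_0(\Omega)$ is a $\Gamma$-invariant solution of (BN). It is classical by the usual regularity theory [BK].

By (16), $t\to(\kappa,\dots,\kappa)$ as $\varepsilon\to0$, so $d_{j,\varepsilon}:=d_j(t)\to\bar d_j$. The function $V$ is the alternating sum of the projected bubbles, and
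$$\|u_\varepsilon-V\|_{H^2}\le C\rho=o(\sqrt\varepsilon).$$
Finally, $\Phi_\varepsilon=v_0+(u_\varepsilon-V)$, and $\|v_0\|_{H^2}\le C\delta_1^m=o(\sqrt\varepsilon)$ by (4). ∎

## 5. Complement: the nodal domains

The following statement is proved in [IV, Theorem 1.2] under the additional assumption that $\Phi_\varepsilon\to0$ locally uniformly. That assumption is not needed. We count the nodal domains by an energy argument, as is done there.

**Corollary.** *For $k=2$ and small $\varepsilon$, the solution $u_\varepsilon$ has exactly two nodal domains. The positive one contains the sphere $|x|=\varepsilon^{\gamma_1}$. The negative one contains the ball $|x|\le\varepsilon^{\gamma_2}$ and does not touch $\partial\Omega$.*

*Proof.* Put $\hat u_j(y)=\delta_j^mu_\varepsilon(\delta_jy)$. This rescaling preserves the $L^{p+1}$ norm. By the Theorem, $\hat u_1\to U$ in $L^{p+1}_{\rm loc}(\mathbb R^N\setminus\{0\})$ and $\hat u_2\to-U$ in $L^{p+1}_{\rm loc}(\mathbb R^N)$.

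These functions solve $-\Delta\hat u_j=(|\hat u_j|^{p-1}+\varepsilon\delta_j^2)\hat u_j$, and the potentials converge in $L^{N/2}_{\rm loc}$ on the respective sets. For such potentials, the Brezis–Kato estimate [BK] gives uniform local $L^q$ bounds for every $q<\infty$. By elliptic estimates the convergence is then locally uniform. This gives the stated signs on the sphere and on the ball.

Let $\omega$ be a nodal domain. Testing (BN) with $u_\varepsilon\mathbf 1_\omega$ and using the sharp Sobolev inequality, for which $U$ is extremal, gives $\int_\omega|u_\varepsilon|^{p+1}\ge\int U^{p+1}-o(1)$. Since $|U_1-U_2|\le\max\{U_1,U_2\}$, we also have $\int_\Omega|u_\varepsilon|^{p+1}\le2\int U^{p+1}+o(1)$. So there are exactly two nodal domains. The negative one is connected, contains $0$ and misses the sphere $|x|=\varepsilon^{\gamma_1}$, so it lies inside that sphere. ∎
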